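\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1}.}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}.}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\more}{\succcurlyeq}
\DeclareMathOperator{\med}{med}

\newtheorem{theorem}{Theorem}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}

\title{A Characterization of Similarity-Sensitive Diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Leinster--Cobbold measures extend the Hill numbers, and hence the R\'enyi
entropies, to communities whose species resemble one another to varying degrees.
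We characterize these measures by ordinal axioms on symmetric similarity
matrices, assuming neither a functional form nor differentiability. Suppose that a
continuous diversity ranking is anonymous, strictly monotone, invariant to
splitting and replication, separable across disjoint groups, and consistent with
its own ranking of homogeneous clades. Then, after a rescaling of similarity, it is
either a Leinster--Cobbold ranking or a single exceptional ranking, based on the
median of the three similarities among three random individuals. One indifference
between two six-species communities removes the exception. The main tool is a
version of Debreu's additive representation theorem for weighted graphs. We also
obtain an ordinal characterization of Rao's quadratic entropy.
\end{abstract}

\section{Introduction}
\label{sec-intro}

The diversity of a community depends on the abundances of its species and on how
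different those species are. Six species of barnacle are less diverse than six
species from six phyla. The same issue arises when one measures the diversity of
a society, an immune repertoire, or a data set. \citet{LC12} proposed a family of
measures that has become a standard way to address it. If species $i$ has relative
abundance $p_i$ and similarity $Z_{ij}\in[0,1]$ to species $j$, the diversity of
order $q$ is
\begin{equation}\label{eq-LC}
D_q(Z,p)=\Big(\sum_i p_i\,(Zp)_i^{\,q-1}\Big)^{1/(1-q)}\quad(q\neq1),
\qquad
D_1(Z,p)=\prod_i (Zp)_i^{-p_i}\,.
\end{equation}
When $Z$ is the identity matrix, these are the numbers of \citet{Hill73}.

The Hill numbers are known to be the only abundance-based measures with a short
list of natural properties \citep[Chapter~7]{Le21}. To our knowledge, there has been
no corresponding theorem for~\eqref{eq-LC}. The case for these measures has rested
on nine properties that Leinster and Cobbold verified, and other measures have all
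nine. This leaves open which principles require similarities to be
averaged species by species, and the averages to be combined by a power mean. In this
paper, we answer that question for symmetric similarity matrices and all real
orders $q$.

A small example plays a special role in the answer. Take six equally abundant
species, each fully similar to two others and entirely dissimilar to the remaining
three. They may form two groups of three, or they may form a ring in which each
species resembles its two neighbors. Every measure in~\eqref{eq-LC} gives both
communities diversity $2$. Our axioms, which do not mention this example, turn out to
admit exactly one further ranking up to the scale of similarity, and that ranking
judges the ring to be less diverse.

\parhead{Main results} We take as primitive a continuous ranking of communities.
Four of our six axioms are ordinal versions of properties listed by Leinster and
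Cobbold: anonymity, monotonicity (in strict form), invariance to splitting a species,
and replication. The other two concern subgroups. The first says that the ranking
of changes inside one group of species does not depend on the similarities inside a
disjoint group. The second says that making a homogeneous clade more diverse makes
the whole community more diverse.

We show that these axioms hold if and only if, for an increasing rescaling $u$ of
similarity, the ranking is that of $D_q(u(Z),p)$ for some $q\in\R$, or that of
$D_{\med}(u(Z),p)$, where
\begin{equation}\label{eq-med}
D_{\med}(Z,p)=\Big(\sum_{i,j,k}p_ip_jp_k\,\med(Z_{ij},Z_{jk},Z_{ki})\Big)^{-1/2}
\end{equation}
and $\med$ denotes the median. We have not found~\eqref{eq-med} in the literature.
Adding the indifference in the example and fixing units gives
exactly~\eqref{eq-LC}. We also determine the rankings that remain when replication is
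dropped, and those that remain when the clade axiom is imposed on all clades.

\parhead{Related literature} Our results bear on the measurement of diversity and
on the theory of separable orderings.

In the first area, the closest results are two theorems of
\citet[Chapter~7]{Le21}. One characterizes the Hill numbers, and so concerns the
case $Z=I$. The other characterizes a family of rules for aggregating given species
values $v_i$. Substituting $v_i=p_i/(Zp)_i$ into those rules yields~\eqref{eq-LC},
but the substitution does not follow from the axioms. Here the quantities $(Zp)_i$
are derived. For the order $q=2$, which is equivalent to the quadratic entropy of
\citet{Rao82}, \citet{BDL11} give a characterization that requires the numerical index
to be additive in similarities. Our Theorem~\ref{th-rao} uses only ordinal conditions.
The related polarization indices of \citet{ER94} are characterized within a postulated
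class of double sums. Other work establishes properties of~\eqref{eq-LC}
\citep{LM16,Mi26}, compares it with spectral alternatives \citep{Ng25}, or
proposes desiderata that are met by several different measures \citep{MP25}.

In the second area, we rely on the additive representation theorem of
\citet{De60}. Our clade axiom is a relative of the associativity condition for means
\citep{Ko30} and of subgroup consistency \citep{FS91}. Double averages of the kind
appearing in~\eqref{eq-LC} have been characterized in welfare economics by
\citet{GKPS10} and \citet{WMNH26}. We use two devices from the latter paper: the axiom
that produces the inner average is imposed only where all rows have the same
distribution, and unequal weights are reduced to equal ones by splitting. In those
settings the rows can be varied independently. In a symmetric matrix they cannot,
because each entry belongs to two rows, so separability across rows is not
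available. We prove a substitute, in which the interacting sets of entries are the
stars and triangles of a graph. The same sets appear in the Markov random graphs of
\citet{FS86}, and the last step of our Theorem~\ref{th-graph} is their expansion
argument. That argument starts from a numerical scale, the logarithm of a probability.
The graphical decompositions of \citet{BG95} likewise start from a utility scale
supplied by lotteries. We have to construct the scale from the ranking.

\parhead{Outline} Section~\ref{sec-setup} fixes notation, and
Section~\ref{sec-axioms} states the axioms for a fixed number of equally abundant
species. Section~\ref{sec-equal} gives the representation in that setting.
Section~\ref{sec-extended} treats all communities and contains the main classification.
Section~\ref{sec-cardinal} characterizes the numerical measures and quadratic entropy.
Section~\ref{sec-properties} examines the exceptional measure and the role of the two
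subgroup axioms, and Section~\ref{sec-conclusion} discusses the scope of the results.
Appendix~\ref{app-proofs} contains the proofs.

\section{Setup}
\label{sec-setup}

Let $\cZ_n$ be the set of symmetric $n\times n$ matrices with entries in $[0,1]$ and
unit diagonal. We identify it with a cube that has one coordinate for each
\emph{edge}, that is, each unordered pair of distinct species. Let $\Delta_n$ be the
set of probability vectors with $n$ strictly positive entries. A \emph{community}
is a pair $(Z,p)\in\cZ_n\times\Delta_n$, and
$\cD=\bigcup_{n\ge1}\cZ_n\times\Delta_n$ carries the disjoint union topology. When
$p$ is uniform we write $Z$ for $(Z,p)$.

The \emph{profile} of species $i$ is the distribution
$\mu_i=\sum_jp_j\delta_{Z_{ij}}$ of its similarity to a random individual, where
$\delta_z$ is the point mass at $z$. With $n$ equally abundant species, the possible
profiles form the set
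\[
\cP_n=\big\{\tfrac1n(\delta_1+\delta_{z_1}+\dots+\delta_{z_{n-1}}):
z\in[0,1]^{n-1}\big\}\,.
\]
We regard a function on $\cP_n$ as a symmetric function of $z$.

Let $K_n(z)\in\cZ_n$ have all off-diagonal entries equal to $z$, and put
$I_n=K_n(0)$ and $J_n=K_n(1)$. The block diagonal matrix with $k$ copies of $Z$ is
denoted $Z^{\oplus k}$. For $X\in\cZ_m$, $Y\in\cZ_l$ and $C\in[0,1]^{m\times l}$, we write
\[
[X,C,Y]=\begin{pmatrix}X&C\\ C^{\top}&Y\end{pmatrix}\in\cZ_{m+l}\,.
\]
A \emph{rescaling} is an increasing bijection $u:[0,1]\to[0,1]$. It acts on
matrices entry by entry.

\parhead{Example} The two groups of three in the introduction are described by
$J_3^{\oplus2}$. The ring is the matrix $O\in\cZ_6$ with $O_{ij}=1$ if
$i-j\equiv0,\pm1\pmod6$, and $O_{ij}=0$ otherwise. In both communities, every species
has profile $\frac12(\delta_0+\delta_1)$.

\section{The diversity ranking}
\label{sec-axioms}

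A \emph{ranking} is a complete and transitive relation $\more$ on $\cD$, or on one
set $\cZ_n$, with closed upper and lower contour sets. We read $c\more c'$ as ``$c$ is at
least as diverse as $c'$'', and write $\sim$ for indifference and $\succ$ for strict
preference. It is convenient to use functions that increase with similarity. We call $F$
a \emph{concentration index} for $\more$ if $c\more c'\Leftrightarrow F(c)\le F(c')$.

The three axioms of this section compare communities with the same number of equally
abundant species. The first two are standard.

\begin{axiom}[\textsc{Anonymity}]\label{ax-anon}
If $Z'\in\cZ_n$ is obtained from $Z\in\cZ_n$ by relabeling the species, then $Z\sim Z'$.
\end{axiom}

\begin{axiom}[\textsc{Strict monotonicity}]\label{ax-mon}
If $Z,Z'\in\cZ_n$ are distinct and $Z\le Z'$ entry by entry, then $Z\succ Z'$.
\end{axiom}

The third axiom divides the species into two groups and holds the similarities between
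the groups fixed. Whether a change inside the first group raises diversity should then
not depend on the similarities inside the second.

\begin{axiom}[\textsc{Independence of disjoint groups}]\label{ax-ind}
For all $X,X'\in\cZ_m$, all $Y,Y'\in\cZ_l$ and all $C\in[0,1]^{m\times l}$,
\[
[X,C,Y]\more[X',C,Y]\ \Longrightarrow\ [X,C,Y']\more[X',C,Y']\,.
\]
\end{axiom}

For instance, suppose that two classifications differ only in how they relate the birds
of a community to one another. A revised estimate of the similarity between two mammals
should not change which classification makes the community more diverse. The comparison
may still depend on $C$: a bird that resembles no other animal may count for more.

\section{Representation with equal abundances}
\label{sec-equal}

These three axioms restrict which similarities can interact.

\begin{theorem}\label{th-graph}
Let $n\ge7$. A ranking on $\cZ_n$ satisfies A\ref{ax-anon}--A\ref{ax-ind} iff it has a
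concentration index that is strictly increasing in each edge and has the form
\begin{equation}\label{eq-graph}
F(Z)=\frac1n\sum_if(\mu_i)+\frac1{n^3}\sum_{i,j,k}T(Z_{ij},Z_{jk},Z_{ki})\,,
\end{equation}
where $f:\cP_n\to\R$ is continuous, and $T:[0,1]^3\to\R$ is continuous, symmetric, and
zero whenever one of its arguments is $1$. Such an index is unique up to a positive affine
transformation, and it determines $T$.
\end{theorem}

The first sum evaluates each species by its profile. The second sees something that
profiles do not, namely whether two species that resemble a third also resemble each other.
It can therefore distinguish the ring from the two groups of three.

Debreu's theorem applies to three disjoint edges when all other entries are held fixed.
The scale on which those three edges enter additively could, in principle, depend on the
entries held fixed. The substance of Theorem~\ref{th-graph} is that it does not: the scales
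obtained on different slices of the cube fit together into one.

\section{Representation with arbitrary abundances}
\label{sec-extended}

We now consider a ranking on $\cD$ and impose A\ref{ax-anon}--A\ref{ax-ind} for every number
of species. The next axiom links communities of different sizes. It is the identical species
property of \citet{LC12}.

\begin{axiom}[\textsc{Invariance to splitting}]\label{ax-split}
Let $(Z',p')$ be obtained from $(Z,p)$ by replacing a species $i$ with two species whose
abundances sum to $p_i$, whose mutual similarity is $1$, and whose similarity to each other
species $j$ is $Z_{ij}$. Then $(Z',p')\sim(Z,p)$.
\end{axiom}

Thus $J_3^{\oplus2}\sim I_2$: two groups of three identical species are as diverse as two
unrelated species. Our second subgroup axiom requires two terms.

\begin{definition}
A matrix $X\in\cZ_m$ is \emph{homogeneous} if the relabelings that leave it unchanged act
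transitively on its species. The first group in $[X,C,Y]$ is a \emph{clade} if all rows of $C$
are equal.
\end{definition}

A clade is a group whose members look alike from outside, as the species of a genus do
when similarity is read from a taxonomy. No tree structure is assumed. In a homogeneous
clade, no member is more typical of the group than any other.

\begin{axiom}[\textsc{Clade consistency}]\label{ax-clade}
For all homogeneous $X,X'\in\cZ_m$, all $Y\in\cZ_l$ and all $C\in[0,1]^{m\times l}$ with equal rows,
\[
X\more X'\ \Longleftrightarrow\ [X,C,Y]\more[X',C,Y]\,.
\]
\end{axiom}

For example, a genus of four species might be described by either of
\[
X=\begin{pmatrix}1&0.9&0.3&0.3\\0.9&1&0.3&0.3\\0.3&0.3&1&0.9\\0.3&0.3&0.9&1\end{pmatrix}
\qquad\text{and}\qquad
X'=\begin{pmatrix}1&0.6&0.6&0.6\\0.6&1&0.6&0.6\\0.6&0.6&1&0.6\\0.6&0.6&0.6&1\end{pmatrix}.
\]
The axiom does not say which is more diverse. It asks that the verdict be the same when the genus
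is part of a larger community.

\begin{theorem}\label{th-general}
A ranking on $\cD$ satisfies A\ref{ax-anon}--A\ref{ax-clade} iff it has a concentration index of
one of the two forms
\begin{align}
G_{\phi,u}(Z,p)&=\sum_ip_i\,\phi\Big(\sum_jp_j\,u(Z_{ij})\Big)\,,\label{eq-G}\\
M_u(Z,p)&=\sum_{i,j,k}p_ip_jp_k\,u\big(\med(Z_{ij},Z_{jk},Z_{ki})\big)\,,\label{eq-M}
\end{align}
where $u$ is a rescaling and $\phi:(0,1]\to\R$ is continuous and strictly increasing. In the
first case $J_3^{\oplus2}\sim O$, and in the second $J_3^{\oplus2}\succ O$. The rescaling $u$ is unique,
and $\phi$ is unique up to a positive affine transformation.
\end{theorem}

Clade consistency thus leaves two possibilities for the triangle term in~\eqref{eq-graph}. Either
it vanishes, and each profile is evaluated by an average, or it combines with the profile term to
form a median. The last axiom concerns several copies of a community with no similarity between
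the copies.

\begin{axiom}[\textsc{Replication}]\label{ax-rep}
For all $Z,Z'\in\cZ_n$ and all $k\ge1$, we have
$Z\more Z'\Leftrightarrow Z^{\oplus k}\more (Z')^{\oplus k}$.
\end{axiom}

\begin{theorem}\label{th-main}
A ranking on $\cD$ satisfies A\ref{ax-anon}--A\ref{ax-rep} iff, for some rescaling $u$, it orders
communities by $D_q(u(Z),p)$ for some $q\in\R$, or by $D_{\med}(u(Z),p)$. The first case holds iff
$J_3^{\oplus2}\sim O$. The parameters $u$ and $q$ are unique.
\end{theorem}

The rescaling cannot be eliminated at this stage. The axioms use only the order of similarity values
and the endpoints $0$ and $1$, so they cannot distinguish a similarity coefficient from its square.

\section{Effective numbers and quadratic entropy}
\label{sec-cardinal}

\subsection{Effective numbers}

Diversity is usually reported as an effective number of species. The numerical form of
replication selects this scale.

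\begin{theorem}\label{th-cardinal}
For a function $D:\cD\to\R$, the following two statements are equivalent:
\begin{itemize}
\item[(i)] $D$ is continuous, the ranking it induces satisfies A\ref{ax-anon}--A\ref{ax-clade},
$D(I_1)=1$, $D(O)=2$, and $D(Z^{\oplus k})=kD(Z)$ for all $Z$ and $k$;
\item[(ii)] $D(Z,p)=D_q(u(Z),p)$ for some $q\in\R$ and some rescaling $u$.
\end{itemize}
When they hold, $u$ is the identity iff $D(K_2(z))=2/(1+z)$ for all $z\in[0,1]$, and $q\ge0$ iff
$D(I_2,p)\le2$ for all $p\in\Delta_2$.
\end{theorem}

The condition on $K_2(z)$ is a choice of unit. It defines the similarity of two species by the
effective number of species in an even mixture of them. With this unit,
Theorem~\ref{th-cardinal} characterizes~\eqref{eq-LC} itself. In particular, the modularity formula of
Leinster and Cobbold, which combines the diversities of unrelated subcommunities, follows from the
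axioms and need not be assumed.

\subsection{Quadratic entropy}

One might wish to impose clade consistency on all clades. Only the order $q=2$ and the exceptional
ranking survive this, and replication is then redundant.

\begin{theorem}\label{th-rao}
A ranking on $\cD$ satisfies A\ref{ax-anon}--A\ref{ax-split}, and satisfies A\ref{ax-clade} without the
restriction to homogeneous $X$ and $X'$, iff for some rescaling $u$ it orders communities by
Rao's quadratic entropy $\sum_{i,j}p_ip_j\big(1-u(Z_{ij})\big)$ or by $D_{\med}(u(Z),p)$. The first case
holds iff $J_3^{\oplus2}\sim O$.
\end{theorem}

\section{Properties}
\label{sec-properties}

The exceptional measure cannot be dismissed by the usual criteria.

\begin{property}\label{pr-med}
The measure $D_{\med}$ has the nine properties of \citet{LC12} for the order $q=3$: effective number,
modularity, replication, symmetry, absent species, identical species, monotonicity, naive model, and
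range. It agrees with $D_3$ when $Z$ is an identity matrix, but $D_{\med}(O)=6/\sqrt{13}<2=D_3(O)$.
\end{property}

\noindent The nine properties therefore do not characterize~\eqref{eq-LC}. The next two results show
that each of our subgroup axioms is needed.

\begin{property}\label{pr-path}
The function $D(Z,p)=\big(\sum_{i,j,k,l}p_ip_jp_kp_l\,Z_{ij}Z_{jk}Z_{kl}\big)^{-1/3}$ satisfies all
conditions of Theorem~\ref{th-cardinal}(i) except A\ref{ax-ind}, and is not of the form~(ii).
\end{property}

\begin{property}\label{pr-star}
The function
$D(Z,p)=\big(\frac12\sum_ip_i\big[(\sum_jp_jZ_{ij})^2+(\sum_jp_jZ_{ij}^2)^2\big]\big)^{-1/2}$ satisfies
all conditions of Theorem~\ref{th-cardinal}(i) except A\ref{ax-clade}, and is not of the form~(ii).
\end{property}

\noindent Without independence, similarities can interact along longer chains of species. Without
clade consistency, a profile need not be summarized by a single average.

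\section{Conclusion}
\label{sec-conclusion}

The Leinster--Cobbold formula can be derived from comparisons between communities. Independence of
disjoint groups confines interactions to profiles and triangles. Clade consistency produces the
average similarity of each species, apart from one exceptional ranking. Replication produces the
power mean. Anyone who accepts the six axioms is left to decide one comparison, to choose a scale for
similarity and, in the regular case, to choose the order $q$.

Two limits of the results should be noted. The limiting orders $q=\pm\infty$ are not covered, because
they violate strict monotonicity. The axioms are also imposed on all symmetric similarity matrices. We
do not treat asymmetric similarities, or rankings defined only on positive definite or ultrametric
matrices, where further measures may be admissible.

\appendix
\section{Proofs}
\label{app-proofs}

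Let $W:[0,1]^m\to\R$ be continuous and strictly increasing in each coordinate. A \emph{scale} for $W$ is
a continuous, strictly increasing function $\Phi$ on the range of $W$ such that $\Phi\circ W$ is
\emph{additive}, that is, a sum of functions of single coordinates. Two functions are \emph{equivalent} if
one is a positive affine transformation of the other. We use the additive representation theorem in the
following form \citep{De60}; see also \citet[Chapter~III]{Wa89}.
\begin{itemize}
\item[(D1)] Let $m\ge3$. Suppose that, for each coordinate, the order induced by $W$ on the other $m-1$
coordinates does not depend on the value at which that coordinate is fixed. Then $W$ has a scale.
\item[(D2)] Let $m\ge2$. Then any two scales for $W$ are equivalent.
\end{itemize}
We also use two elementary facts. An increasing bijection between intervals is continuous. And two
strictly increasing functions on an interval that are equivalent near each point are equivalent, because
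the affine coefficients are locally constant.

\parhead{Proof of Theorem~\ref{th-graph}} An index as in the statement clearly gives A\ref{ax-anon} and
A\ref{ax-mon}. No term of~\eqref{eq-graph} involves two disjoint edges. Hence
$F([X,C,Y])=F_1(X,C)+F_2(C,Y)$ for some functions $F_1,F_2$, which gives A\ref{ax-ind}.

Conversely, assume A\ref{ax-anon}--A\ref{ax-ind}. By A\ref{ax-mon} and continuity, each $Z$ is indifferent to
$K_n(w)$ for a unique $w=W(Z)\in[0,1]$. The function $W$ is a continuous concentration index. It is strictly
increasing in each edge and invariant under relabeling. It equals $0$ only at $I_n$, and $1$ only at $J_n$. Call
$Z$ \emph{interior} if all its off-diagonal entries lie in $(0,1)$.

\step{Step 1: scales on slices} A \emph{$k$-slice} through $Z$ is obtained by letting $k$ pairwise disjoint edges
range over $[0,1]$, with the other entries fixed. Consider a $3$-slice and one of its edges. Apply
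A\ref{ax-ind}, after relabeling, with the two endpoints of that edge as the second group. The order on the other
two edges does not depend on the value of the chosen edge. By (D1), the restriction of $W$ to any $3$-slice has
a scale. Every $2$-slice lies in a $3$-slice and inherits a scale from it. By (D2), the scale of a $2$-slice is
unique up to equivalence.

\step{Step 2: the scales agree locally} Fix an interior $Z^0$. By continuity and strict monotonicity, there are
an open box $U\ni Z^0$ of interior points and an open interval $V\supseteq W(U)$ with the following property.
For each $Z\in U$ and each edge $e$, the values of $W$ obtained from $Z$ by varying $e$ alone include $V$. For
$Z\in U$ and disjoint edges $e,e'$, let $\sigma(Z;e,e')$ be the equivalence class of the restriction to $V$ of
the scale of the corresponding $2$-slice through $Z$. It is symmetric in $e$ and $e'$.

If $e,e',e''$ are pairwise disjoint, then $\sigma(Z;e,e')=\sigma(Z;e,e'')$, since both come from the scale of one
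$3$-slice. Suppose next that $e'$ and $e''$ are disjoint from $e$ but share an endpoint. The three edges
cover at most five species. As $n\ge7$, some edge $g$ is disjoint from all three, and
$\sigma(Z;e,e')=\sigma(Z;e,g)=\sigma(Z;e,e'')$. So $\sigma(Z;e,e')$ does not depend on $e'$. Any two edges
$e_1,e_2$ are both disjoint from some edge $g$, and $\sigma(Z;e_1,g)=\sigma(Z;e_2,g)$ by what we have just shown
and symmetry. Hence the class depends only on $Z$, and we denote it by $\sigma(Z)$.

If $Z,Z'\in U$ differ in one edge, they lie in a common $3$-slice, whose scale represents both $\sigma(Z)$ and
$\sigma(Z')$. Since $U$ is a box, $\sigma$ is constant on $U$. Let $\Phi_U:V\to\R$ represent it.

\step{Step 3: a global scale} For interior $Z$, let $\gamma(Z)$ be the germ at $W(Z)$, up to equivalence, of the
scale of any $2$-slice through $Z$. By Step~2, $\gamma$ is well defined and is locally constant on each set
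$\Lambda_w=\{Z\text{ interior}:W(Z)=w\}$, $0<w<1$.

Each $\Lambda_w$ is connected. Indeed, every interior point can be written uniquely as
$Z_e=1/(1+\exp(-x_e-t))$ with $\sum_ex_e=0$ and $t\in\R$. For fixed $x$, the value of $W$ increases strictly and
continuously from $0$ to $1$ as $t$ runs over $\R$. It therefore equals $w$ at a unique $t$, which depends
continuously on $x$. So $\Lambda_w$ is a continuous image of a hyperplane.

It follows that $\gamma(Z)=\gamma_w$ depends only on $w=W(Z)$. For each box $U$ of Step~2 and each $w$ in the open
interval $W(U)$, the germ of $\Phi_U$ at $w$ is $\gamma_w$. The intervals $W(U)$ cover $(0,1)$, and the functions
$\Phi_U$ are equivalent on their overlaps. Starting from one of them and adjusting the others successively by
affine transformations, we obtain a continuous, strictly increasing $\Phi:(0,1)\to\R$ whose germ at each $w$
is $\gamma_w$.

Put $F=\Phi\circ W$ on $\cZ_n\setminus\{I_n,J_n\}$. Consider a $2$-slice through an interior point. Each value in the
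interior of its range is attained at an interior point of $\cZ_n$ in the slice. So its scale is locally equivalent to
$\Phi$, and hence equivalent to $\Phi$, on the interior of its range. Write $Z^{x,y}$ for $Z$ with two given disjoint
edges set to $x$ and $y$. We obtain
\begin{equation}\label{eq-mixed}
F(Z^{x,y})=F(Z^{x,y'})+F(Z^{x',y})-F(Z^{x',y'})
\end{equation}
for interior $Z$ and $x,y,x',y'\in(0,1)$. Take $x'=y'=\frac12$, and let $Z^{x,y}$ tend to $I_n$ or to $J_n$. The three
points on the right tend to points other than $I_n$ and $J_n$, so the right side has a finite limit. Thus $\Phi$
extends continuously to $[0,1]$. The extended $F$ is a continuous concentration index on $\cZ_n$, invariant under
relabeling, and~\eqref{eq-mixed} holds on the whole cube.

\step{Step 4: expansion} For a set $H$ of edges, let $Z^H$ agree with $Z$ on $H$ and equal $1$ elsewhere. Define
\[
F_H(Z)=\sum_{H'\subseteq H}(-1)^{|H\setminus H'|}F(Z^{H'})\,.
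\]
By M\"obius inversion, $F=\sum_HF_H$. The function $F_H$ depends only on the entries in $H$, and vanishes if one of
them is $1$. By~\eqref{eq-mixed}, $F_H=0$ whenever $H$ contains two disjoint edges. A set of pairwise intersecting
edges is either a triangle or a star, that is, a set of edges with a common endpoint.

Let $T$ be $n^3/6$ times the function $F_H$ of a triangle. By invariance under relabeling, $T$ is symmetric and is the
same for all triangles. Set
\[
f(\mu_i)=F_\emptyset+\frac n2\sum_{e\ni i}F_{\{e\}}(Z)+n\sum_HF_H(Z)\,,
\]
where the last sum runs over stars with center $i$ and at least two edges. The right side is a continuous symmetric
function of the off-diagonal entries of row $i$, and is the same function for all $i$. Triples with a repeated index
contribute nothing to~\eqref{eq-graph}, because $Z_{ii}=1$. This proves~\eqref{eq-graph}.

\step{Step 5: uniqueness} Let $F'$ be any continuous concentration index that is additive on all $2$-slices. Every index
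of the form~\eqref{eq-graph} is of this kind. Then $F'=\Phi'\circ W$ with $\Phi'$ continuous and strictly increasing, and by
(D2) the germ of $\Phi'$ at each $w\in(0,1)$ is $\gamma_w$. Hence $F'$ is equivalent to $F$. Finally, in any
representation~\eqref{eq-graph}, the only terms that involve all three edges of a triangle $H$ are the six triples on its
vertices. So $F_H=6T/n^3$, and $F$ determines $T$. \qed

\parhead{Proof of Theorem~\ref{th-general}} We first check that the two forms satisfy the axioms. Both are continuous and
satisfy A\ref{ax-anon} and A\ref{ax-split}. Both satisfy A\ref{ax-ind}, since no term involves two disjoint edges.
Axiom A\ref{ax-mon} is clear for $G_{\phi,u}$. It holds for $M_u$ because every term is nondecreasing and the triple
$(i,i,j)$ contributes $p_i^2p_ju(Z_{ij})$.

For A\ref{ax-clade}, let the clade have total abundance $w$. If $X$ is homogeneous, all rows of $u(X)$ have the same mean $x$,
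and $G_{\phi,u}(X)=\phi(x)$. The whole community has index $w\phi(wx+c)+c'$, where $c$ and $c'$ do not depend on $X$. Both
expressions are strictly increasing in $x$. For $M_u$, a triple with exactly two indices in the clade has similarities of the
form $(z,y,y)$, whose median $y$ does not depend on $X$. Therefore
\begin{equation}\label{eq-Mclade}
M_u([X,C,Y])=w^3M_u(X)+c''
\end{equation}
for every $X$, homogeneous or not, with $c''$ independent of $X$.

Next, $G_{\phi,u}$ equals $\phi(\frac12)$ on both $O$ and $J_3^{\oplus2}$. For $x,y,z\in\{0,1\}$ we have
$\med(x,y,z)=xy+yz+zx-2xyz$. On these two matrices, then, $M_u(Z)=\frac34-\frac{2}{216}\operatorname{tr}Z^3$. The traces are $42$
and $54$, which gives
\begin{equation}\label{eq-ring}
M_u(O)=\tfrac{13}{36}>\tfrac14=M_u(J_3^{\oplus2})\,.
\end{equation}

Now assume A\ref{ax-anon}--A\ref{ax-clade}. In the rest of this proof, $n$ and $N$ denote powers of two that are at least $8$.

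\step{Step 1: one index for all dyadic communities} For $n=2^r$, label the species by the group $(\mathbb Z/2)^r$. Let $\cC_n$ be
the set of matrices $X_{ab}=\zeta(a+b)$, where $\zeta:(\mathbb Z/2)^r\to[0,1]$ and $\zeta(0)=1$. These matrices belong to $\cZ_n$ and
are homogeneous, since translations preserve them. The set $\cC_n$ is a cube of dimension $n-1$. All species of $X\in\cC_n$ have a
common profile $\mu_X$, and every element of $\cP_n$ arises in this way. Put $\cC=\bigcup_n\cC_n$ and $\cP=\bigcup_n\cP_n$.

Let $F_n$, with components $f_n$ and $T_n$, be the index of Theorem~\ref{th-graph}, normalized by $F_n(J_n)=0$ and
$F_n(J_{n/2}^{\oplus2})=-1$. The \emph{double} $[Z,Z,Z]$ of $Z\in\cZ_n$ is indifferent to $Z$, by A\ref{ax-anon} and A\ref{ax-split}.
So $Z\mapsto F_{2n}([Z,Z,Z])$ is a concentration index on $\cZ_n$. It has the form~\eqref{eq-graph} with components
$f_{2n}|_{\cP_n}$ and $T_{2n}$, and it has the same normalization as $F_n$. By Theorem~\ref{th-graph}, it equals $F_n$, and
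$T_{2n}=T_n$. Evaluating on $\cC_n$ then shows that $f_{2n}$ extends $f_n$.

We thus have a single function $T$ and a single $f:\cP\to\R$, with $f(\delta_1)=0$. Call a community \emph{dyadic} if its abundances
are dyadic rationals. Any two dyadic communities can be split into the same number $n$ of equally abundant species. Hence
\begin{equation}\label{eq-dyadic}
F(Z,p)=\sum_ip_if(\mu_i)+\sum_{i,j,k}p_ip_jp_k\,T(Z_{ij},Z_{jk},Z_{ki})
\end{equation}
is a concentration index on the set of all dyadic communities. It is strictly increasing in each edge, and $F(I_2)=-1$.

\step{Step 2: the content of clade consistency} Write $t(X)$ for the second sum in~\eqref{eq-dyadic}, so that
$F(X)=f(\mu_X)+t(X)$ on $\cC$. For $\mu,\nu\in\cP$ and $X\in\cC$, define
\[
L(\mu,\nu)=\iint T(x,y,y)\,d\mu(x)\,d\nu(y)\,,\qquad
F^\nu(X)=4f\Big(\frac{\mu_X+\nu}2\Big)+3L(\mu_X,\nu)+t(X)\,.
\]
Suppose that $X\in\cC_n$ and $\nu=\frac1n\sum_{j=1}^n\delta_{y_j}$. Let $C$ be the $n\times n$ matrix with every row equal to
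$(y_1,\dots,y_n)$. In $[X,C,J_n]$, the clade has abundance $\frac12$ and its members have profile $(\mu_X+\nu)/2$. Triples inside the
clade contribute $t(X)/8$, and triples with exactly two indices in it contribute $\frac38L(\mu_X,\nu)$. No other term depends on $X$.
So $F([X,C,J_n])$ equals $F^\nu(X)/8$ plus a constant.

By A\ref{ax-clade}, $F$ and $F^\nu$ induce the same order on $\cC_n$ for all large $n$. Doubling maps $\cC_n$ into $\cC_{2n}$ and preserves
both functions. Hence they induce the same order on $\cC$, and both ranges are intervals, being increasing unions of intervals. Let
$R=F(\cC)=\bigcup_n[F(I_n),0]$. For each $\nu\in\cP$ there is therefore a continuous, strictly increasing $\Psi_\nu:R\to\R$ with
\begin{equation}\label{eq-Psi}
F^\nu=\Psi_\nu\circ F\quad\text{on }\cC\,.
\end{equation}

\step{Step 3: the case $T=0$} Here $f(\mu_X)=F(X)$, so $f_n$ is continuous and strictly increasing on $[0,1]^{n-1}$.
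By~\eqref{eq-Psi}, $f(\mu)\le f(\mu')$ iff $f(\frac{\mu+\nu}2)\le f(\frac{\mu'+\nu}2)$. For $v\in[0,1]^{n-2}$ and $x\in[0,1]$, let
$\mu_{v,x}\in\cP_n$ have coordinates $(v,x)$, and let $\nu_x=\frac1n((n-1)\delta_1+\delta_x)$. Since
$\mu_{v,x}+\nu_y=\mu_{v,y}+\nu_x$, we get
\[
f(\mu_{v,x})\le f(\mu_{v',x})\ \Longleftrightarrow\ f(\mu_{v,y})\le f(\mu_{v',y})\,.
\]
By symmetry the same holds for every coordinate, so $f_n$ has a scale by (D1). The resulting additive function is symmetric, so its
summands differ by constants. Thus $f(\mu)=\phi_n(\int u_n\,d\mu)$ on $\cP_n$, where $u_n$ is a rescaling and $\phi_n$ is continuous and
strictly increasing on $[1/n,1]$.

Because $\cP_n\subset\cP_{2n}$, the function $\int u_{2n}\,d\mu$ is a second additive representation on $\cP_n$. By (D2) and the
normalization of rescalings, $u_{2n}=u_n$. It follows that $\phi_{2n}$ extends $\phi_n$. So $F=G_{\phi,u}$ on dyadic communities, for some
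$\phi$ and $u$ as in the statement.

\step{Step 4: if $T\neq0$, each $\Psi_\nu$ is a translation} Choose $x,y,z$ with $T(x,y,z)\ne0$, and a basis $b_1,b_2,b_3$ of
$(\mathbb Z/2)^3$. Define $X_0\in\cC_8$ by letting $\zeta$ take the values $x,y,z$ at $b_1,b_2,b_3$, and the value $1$ elsewhere. Define
$X_1$ in the same way with $b_1,b_2,b_1+b_2$. The two matrices have the same profile. On $\cC_8$ we have
$t(X)=\frac1{64}\sum_{a,b}T(\zeta(a),\zeta(b),\zeta(a+b))$. Since $T$ vanishes when an argument is $1$, this gives $t(X_0)=0$ and
$t(X_1)=\tau$, where $\tau=\frac6{64}T(x,y,z)\ne0$.

For $X\in\cC$, a power of two $m$, and $s\in[0,1]$, let $X\langle m,s\rangle$ have $m$ diagonal blocks equal to $X$ and all other entries
equal to $s$. This matrix again belongs to $\cC$. Its profile, and the contribution of triples not contained in one block, depend on $X$ only
through $\mu_X$. Triples contained in one block contribute $t(X)/m^2$ in total. Replacing $X_0\langle N,s\rangle$ by $X_1\langle N,s\rangle$
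therefore adds $\tau/N^2$ to both $F$ and $F^\nu$. By~\eqref{eq-Psi},
\begin{equation}\label{eq-period}
\Psi_\nu(\rho+\tau/N^2)=\Psi_\nu(\rho)+\tau/N^2
\quad\text{for all }\rho\in R_N=\big[F(X_0\langle N,0\rangle),\,F(X_0\langle N,1\rangle)\big]\,.
\end{equation}

We claim that $R_N$ contains any given compact subinterval of the interior of $R$ when $N$ is large. By A\ref{ax-mon} and A\ref{ax-split}, its
left endpoint is at most $F(J_8^{\oplus N})=F(I_N)$, which tends to $\inf R$. For the right endpoint, note that $L(\mu,\delta_1)=0$, so that
\[
F(X\langle2,1\rangle)=f\Big(\frac{\mu_X+\delta_1}2\Big)+\frac{t(X)}4=\Theta(F(X))\,,\qquad\text{where }\Theta=\tfrac14\Psi_{\delta_1}\,.
\]
The matrix $X\langle2,1\rangle$ is entrywise at least the double of $X$, and differs from it unless all entries of $X$ are $1$. So the continuous
map $\Theta:R\to R$ satisfies $\Theta(\rho)>\rho$ for all $\rho<0$. Its iterates increase to a fixed point, which must be $0$. For $N=2^k$, the
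right endpoint of $R_N$ is the $k$-th iterate of $\Theta$ at $F(X_0)$. This proves the claim.

By~\eqref{eq-period}, the continuous function $\Psi_\nu(\rho)-\rho$ has arbitrarily small periods on each such compact subinterval. It is
therefore constant on $R$.

\step{Step 5: if $T\ne0$, the index is a median} By Step~4, $F^\nu-F$ is constant on $\cC$. Evaluating the constant at $J_8$ gives
\[
4f\Big(\frac{\mu+\nu}2\Big)+3L(\mu,\nu)=f(\mu)+4f\Big(\frac{\delta_1+\nu}2\Big)\qquad(\mu,\nu\in\cP)\,.
\]
With $\nu=\delta_1$, this says that $4f(\frac{\mu+\delta_1}2)=f(\mu)$ for all $\mu\in\cP$. Hence
\begin{equation}\label{eq-quad}
4f\Big(\frac{\mu+\nu}2\Big)+3L(\mu,\nu)=f(\mu)+f(\nu)\,.
\end{equation}
In particular, $L$ is symmetric. Taking $\mu=\frac12(\delta_1+\delta_x)$ and $\nu=\frac12(\delta_1+\delta_y)$ shows that $B(x,y)=T(x,y,y)$ is
symmetric. Taking $\nu=\mu$ in~\eqref{eq-quad} gives $f(\mu)=-\frac32L(\mu,\mu)$. Substituting in~\eqref{eq-dyadic} and symmetrizing over
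$i,j,k$, we find that $F(Z,p)=\sum_{i,j,k}p_ip_jp_k\,S(Z_{ij},Z_{jk},Z_{ki})$, where
\[
S(x,y,z)=T(x,y,z)-\tfrac12\big[B(x,y)+B(y,z)+B(z,x)\big]\,.
\]
The function $S$ is symmetric, and $S(x,y,y)=-\frac12B(y,y)$ does not depend on $x$. Denote this value by $h(y)$. Then $h$ is continuous and
$h(1)=0$.

Consider three species with abundances $(\varepsilon,\varepsilon,1-2\varepsilon)$, where $\varepsilon$ is dyadic, and with $Z_{12}=x$, $Z_{23}=y$
and $Z_{31}=z$. The terms of $F$ that depend on $x$ are
\[
6\varepsilon^2(1-2\varepsilon)\,S(x,y,z)+6\varepsilon^3h(x)\,.
\]
Their sum is increasing in $x$. Dividing by $6\varepsilon^2$ and letting $\varepsilon\to0$ shows that $S$ is nondecreasing in each argument. For
$x\le y\le z$, it follows that
\[
h(y)=S(x,y,y)\le S(x,y,z)\le S(y,y,z)=h(y)\,.
\]
So $S=h\circ\med$. Finally, $F(K_2(z))=\frac34h(z)$ increases strictly from $-1$ to $0$. Thus $u=1+\frac34h$ is a rescaling, and
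$M_u=1+\frac34F$ on dyadic communities.

\step{Step 6: arbitrary abundances} Let $G$ be the function $G_{\phi,u}$ of Step~3 or the function $M_u$ of Step~5. It is continuous on $\cD$ and
is a concentration index on dyadic communities. Given $(Z,p)$, choose $N$ with $1/N<\min_ip_i$, and dyadic vectors $p^k\to p$ whose entries also
exceed $1/N$. Using the unit diagonal, we have $G_{\phi,u}(Z,p^k)\ge\phi(1/N)$ and $M_u(Z,p^k)\ge1/N^2$. In either case,
$G(I_N)\le G(Z,p^k)\le G(J_N)$.

The map $z\mapsto G(K_N(z))$ is continuous and strictly increasing. So there are numbers $z_k$, converging to some $z$, with
$G(Z,p^k)=G(K_N(z_k))$ and $G(Z,p)=G(K_N(z))$. In particular, $(Z,p^k)\sim K_N(z_k)$. A complete, transitive relation with closed contour sets has
a closed graph, so $(Z,p)\sim K_N(z)$. Every community is thus indifferent to a dyadic community with the same value of $G$. Hence $G$ is a
concentration index on $\cD$.

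\step{Step 7: uniqueness} By~\eqref{eq-ring}, no ranking has both forms. Both forms are additive on $2$-slices. By Step~5 of the proof of
Theorem~\ref{th-graph}, two such indices for the same ranking are equivalent on each $\cZ_n$, and doubling shows that the affine coefficients do
not depend on $n$. For~\eqref{eq-G}, restricting to $\cC_n$ and using (D2) shows that the two rescalings coincide, and then that the two functions
$\phi$ are equivalent. For~\eqref{eq-M}, the identity $M_u(K_n(z))=n^{-2}+(1-n^{-2})u(z)$ shows that the two rescalings coincide. \qed

\parhead{Proof of Theorem~\ref{th-main}} The rankings in the statement are those of Theorem~\ref{th-general} with $\phi(x)=x^{q-1}/(q-1)$, with
$\phi(x)=\ln x$, or with index $M_u$. They satisfy A\ref{ax-rep}, because passing from $Z$ to $Z^{\oplus k}$ multiplies both $D_q(u(Z))$ and
$D_{\med}(u(Z))$ by $k$.

For the converse, it suffices to consider an index $G_{\phi,u}$. For $Z\in\cZ_n$ with $n\ge7$, let $x_i$ be the mean of row $i$ of $u(Z)$. By
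A\ref{ax-rep}, the function $G_{\phi,u}(Z^{\oplus k})=\frac1n\sum_i\phi(x_i/k)$ is a concentration index on $\cZ_n$. It has the
form~\eqref{eq-graph}, so it is equivalent to $G_{\phi,u}$. Evaluating on $K_n(z)$ gives $\phi(x/k)=a_k\phi(x)+b_k$ on $[1/n,1]$, with $a_k>0$.
These intervals are nested, so the coefficients do not depend on $n$, and the identity holds on $(0,1]$.

Put $\psi(s)=\phi(1)-\phi(e^{-s})$ for $s\ge0$. This function is continuous and strictly increasing, with $\psi(0)=0$ and
\[
\psi(s+\ln k)=a_k\psi(s)+\psi(\ln k)\,.
\]
Computing $\psi(\ln2+\ln k)$ in two ways gives $a_k=1+\lambda\psi(\ln k)$, where $\lambda=(a_2-1)/\psi(\ln2)$. If $\lambda=0$, let $\chi=\psi$.
Otherwise, $1+\lambda\psi$ is monotone and is positive at every $\ln k$, hence positive everywhere, and we let $\chi=\ln(1+\lambda\psi)$. In both
cases,
\[
\chi(s+\ln k)=\chi(s)+\chi(\ln k)\,.
\]
Let $c=\chi(\ln2)/\ln2\neq0$. The function $\chi(s)-cs$ is continuous with period $\ln2$, so it is bounded. Since $\chi(m\ln k)=m\chi(\ln k)$ for
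all integers $m\ge1$, we get $\chi(\ln k)=c\ln k$. Then $\chi(\ln(k/l))=c\ln(k/l)$ for all integers $k\ge l\ge1$, and $\chi(s)=cs$ by continuity.
So $\phi$ is an affine function of $\ln x$ or of $x^{-c}$. As $\phi$ is increasing, the ranking is that of $D_q(u(Z),p)$, with $q=1$ or $q=1-c$
respectively. The remaining assertions follow from Theorem~\ref{th-general}. \qed

\parhead{Proof of Theorem~\ref{th-cardinal}} That (ii) implies (i) follows from Theorem~\ref{th-main} and direct substitution. Assume (i). The
induced ranking satisfies A\ref{ax-rep}, and $D(J_3^{\oplus2})=2D(J_3)=2D(I_1)=D(O)$. By Theorem~\ref{th-main}, $D(Z,p)=\eta(D_q(u(Z),p))$ for a
strictly increasing function $\eta$ on $[1,\infty)$. Every value $x\ge1$ of $D_q(u(Z),p)$ is attained at some $K_n(z)$. Hence $\eta(1)=1$ and
$\eta(kx)=k\eta(x)$ for all $x\ge1$ and all integers $k\ge1$. It follows that $l\,\eta(k/l)=\eta(k)=k$ for $k\ge l$. So $\eta$ fixes the rationals in
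$[1,\infty)$, and by monotonicity it is the identity.

For the last two assertions, we have $D(K_2(z))=2/(1+u(z))$. Also, $D(I_2,p)$ is the reciprocal of the power mean of order $q-1$ of $p_1,p_2$ with
weights $p_1,p_2$. It equals $2$ when $q=0$ or when $p$ is uniform, and it is strictly decreasing in $q$ when $p$ is not uniform. \qed

\parhead{Proof of Theorem~\ref{th-rao}} Quadratic entropy corresponds to $G_{\phi,u}$ with $\phi(x)=x$. For a clade $X$ of abundance $w$, this index
equals $w^2G_{\phi,u}(X)$ plus a term independent of $X$. Together with~\eqref{eq-Mclade}, this shows that both rankings satisfy the stronger axiom.

Conversely, by Theorem~\ref{th-general} it suffices to show that the stronger axiom forces $\phi$ in~\eqref{eq-G} to be affine. Normalize
$\phi(1)=0$, and fix $c\in(0,1]$. Let $X\in\cZ_n$ with $n\ge7$, and let $x_i$ be the mean of row $i$ of $u(X)$. Let $C$ be the $n\times n$ matrix with all
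entries $u^{-1}(c)$. Up to a constant, $G_{\phi,u}([X,C,J_n])$ equals $\frac1{2n}\sum_i\phi(\frac{x_i+c}2)$. This is a concentration index on $\cZ_n$ of
the form~\eqref{eq-graph}. As in the proof of Theorem~\ref{th-main}, we obtain
\[
\phi\Big(\frac{x+c}2\Big)=\alpha(c)\phi(x)+\beta(c)\qquad(x,c\in(0,1])\,.
\]
Setting $x=1$ gives $\beta(c)=\phi(\frac{1+c}2)$, so $\beta(1)=0$. Setting $c=1$ then gives $\beta(x)=\alpha(1)\phi(x)$. Symmetry in $x$ and $c$ now yields
\[
\big(\alpha(c)-\alpha(1)\big)\phi(x)=\big(\alpha(x)-\alpha(1)\big)\phi(c)\,,
\]
so $\alpha(c)=\alpha(1)+\lambda\phi(c)$ for a constant $\lambda$. Setting $x=c$ gives $\phi(c)=2\alpha(1)\phi(c)+\lambda\phi(c)^2$. Since $\phi$ takes
infinitely many values, $\lambda=0$ and $\alpha(1)=\frac12$. Thus the continuous function $\phi$ satisfies
$\phi(\frac{x+c}2)=\frac12(\phi(x)+\phi(c))$, and is affine. \qed

\parhead{Proof of Property~\ref{pr-med}} Let $M=D_{\med}^{-2}$. Symmetry, the identical species property and monotonicity were checked in the proof of
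Theorem~\ref{th-general}. A species of abundance zero contributes nothing to $M$, which is the absent species property. Suppose that a community consists
of subcommunities with weights $w_a$ and diversities $d_a$, with zero similarity between them. A triple that is not contained in one subcommunity has at
least two zero similarities. So $M=\sum_aw_a^3d_a^{-2}$, which is the modularity formula of order $3$. It implies replication and the effective number
property, and shows that $D_{\med}(I_n,p)=D_3(I_n,p)$. By monotonicity, $1\le D_{\med}(Z,p)\le D_{\med}(I_n,p)\le n$, which gives the naive model and range
properties. The value at $O$ follows from~\eqref{eq-ring}. \qed

\parhead{Proof of Property~\ref{pr-path}} Write $D^{-3}=\sum_{j,k}p_jp_k\,d_jZ_{jk}d_k$, where $d=Zp$. Continuity, A\ref{ax-anon}, A\ref{ax-mon},
A\ref{ax-split} and the identity $D(Z^{\oplus k})=kD(Z)$ are immediate. A homogeneous $X$ with row mean $x$ has $D(X)=1/x$, so $D(I_1)=1$ and $D(O)=2$. If $X$
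is a clade of abundance $w$, then $d_j=wx+c$ on the clade for some $c\ge0$, and the other $d_j$ do not depend on $X$. So
$D^{-3}=w^2x(wx+c)^2+c'(wx+c)+c''$ with $c'\ge0$. This is strictly increasing in $x$, which gives A\ref{ax-clade}.

On identity matrices, $D$ is the Hill number of order $4$. A representation as in Theorem~\ref{th-cardinal}(ii) would therefore have $q=4$. Take three equally
abundant species with $Z_{12}=Z_{23}=1$ and $Z_{13}=0$. Then $u(Z)=Z$ for every rescaling, and $D^{-3}=41/81$, whereas $D_4^{-3}=43/81$. So (ii) fails, and by
Theorem~\ref{th-cardinal} so does A\ref{ax-ind}. \qed

\parhead{Proof of Property~\ref{pr-star}} The function $D^{-2}$ is an abundance-weighted sum of a strictly increasing function of the profiles. This gives
A\ref{ax-anon}--A\ref{ax-split}. Continuity and the identity $D(Z^{\oplus k})=kD(Z)$ are immediate. On matrices with entries in $\{0,1\}$ we have $D=D_3$. Hence
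$D(I_1)=1$ and $D(O)=2$, and a representation as in Theorem~\ref{th-cardinal}(ii) would have $q=3$. Evaluating it on $K_{m+1}(z)$ would give
\[
2\big(1+m\,u(z)\big)^2=(1+mz)^2+(1+mz^2)^2\qquad\text{for all integers }m\ge1\,.
\]
Comparing coefficients, $2u(z)=z+z^2$ and $2u(z)^2=z^2+z^4$. These equations force $z=z^2$, which is false for $0<z<1$. So (ii) fails, and by
Theorem~\ref{th-cardinal} so does A\ref{ax-clade}. \qed

\end{document}
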